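\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\hoffset-20mm \advance\textwidth40mm

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheo}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\def\kk{{\Bbbk}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}

\begin{document}

\title[Circuits and Normal Closures of Torus Orbits]{Circuits and Normal Closures of Torus Orbits\\ in Simple $SL(n)$-Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuyumzhiyan determined the simple $SL(n)$-modules in which every orbit of the diagonal torus has normal closure. We give a short proof of her theorem. By a criterion of Sturmfels, which we also prove, it is enough to inspect the coefficients of the minimal linear relations between the weights. Four explicit relations then exclude all the unlisted modules for $n\geqslant 3$, and one count on bipartite graphs handles the exceptional exterior powers.
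\end{abstract}

\maketitle

\section*{Introduction}

Let $\kk$ be an algebraically closed field of characteristic zero, and let $T$ be the diagonal torus of $SL(n)$ over $\kk$. The closure of a $T$-orbit in a rational module is an affine variety with a dense orbit. It is a toric variety in the usual sense only when it is normal, and this depends on the semigroup generated by the weights occurring in a point of the orbit.

Normality is known for several natural families of orbits. White~\cite{Wh} obtained it for all torus orbits in the cone over a Grassmannian, and Dabrowski~\cite{Da} for generic torus orbits in flag varieties. Adjoint modules were treated by Morand~\cite{Mo}; for type $A$ see also \cite[Example~3.7]{St}. Kuyumzhiyan~\cite{K1} then settled the question for all simple $SL(n)$-modules. The other simple groups are dealt with in \cite{K2} and \cite{BK}, which quote~\cite{K1} for type~$A$.

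Our purpose is to give a simpler proof of the classification in~\cite{K1}. We leave aside the trivial module, whose orbits are points.

\begin{maintheo}[Kuyumzhiyan]
Let $V$ be a nontrivial simple rational $SL(n)$-module. All $T$-orbits in $V$ have normal closures if and only if $V$ or $V^*$ is one of the following:
\begin{enumerate}
\item the tautological module $\kk^n$;
\item the adjoint module;
\item a module from the table.
\end{enumerate}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Group & Highest weight & Module\\
\hline
$SL(2)$ & $3\pi_1$, $4\pi_1$ & $S^3\kk^2$, $S^4\kk^2$\\
\hline
$SL(3)$ & $2\pi_1$ & $S^2\kk^3$\\
\hline
$SL(n)$, $n=4,5,6$ & $\pi_2$ & $\Lambda^2\kk^n$\\
\hline
$SL(6)$ & $\pi_3$ & $\Lambda^3\kk^6$\\
\hline
\end{tabular}
\end{center}
\end{maintheo}

The proof in~\cite{K1} (we refer to the arXiv version) works with the semigroups themselves. For $\Lambda^2\kk^n$ it runs through a list of graphs. The unlisted fundamental modules are excluded by seven examples or series of examples, each certified by a specially chosen linear function, together with a Euclidean descent on the parameters of $\Lambda^k\kk^n$. A further chain of reductions handles the non-fundamental modules.

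We work instead with \emph{circuits}, that is, minimal linearly dependent sets of weights. The criterion that permits this is due to Sturmfels \cite[Theorem~3.8]{St}. It is stated there without proof, under a standing assumption that the semigroup has no nonzero invertible elements. Our semigroups may have such elements, so we prove the criterion in the form we need. With circuits, the list of graphs gives way to one identity, the seven examples and the descent give way to two relations, and the non-fundamental modules for $n\geqslant3$ require two more.

Several ingredients come from earlier work. The use of graphs and their vertex sums for $\Lambda^2\kk^n$, the passage from $\Lambda^3\kk^6$ to graphs on five vertices, and the counterexamples for $SL(2)$ are taken from~\cite{K1}. Special cases of the four weights in relation~\eqref{trap} below also occur there. The relations given by even closed walks are standard in the theory of edge rings \cite[Chapter~9]{St2}. Our proof of the criterion uses the exchange step of the simplex method; compare the use of bases of small volume in~\cite{K2}.

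Section~1 fixes the notation and proves the criterion. Section~2 checks it for the listed modules. Section~3 exhibits, in each remaining module, a circuit that violates it, and hence an explicit orbit with non-normal closure. Apart from the textbook facts recalled in Section~1, the argument is self-contained.

\section{Algebraic background and circuits}

For a finite subset $A$ of a rational vector space, write $\ZZ(A)$, $\ZZ_+(A)$ and $\QQ_+(A)$ for the sets of its linear combinations with integer, nonnegative integer and nonnegative rational coefficients. The set $A$ is \emph{saturated} if $\ZZ_+(A)=\ZZ(A)\cap\QQ_+(A)$.

Let $v$ be a vector in a rational $T$-module, and let $A$ be the set of weights of its nonzero weight components. The algebra of functions on $\overline{Tv}$ is the semigroup algebra of $\ZZ_+(A)$, and $\overline{Tv}$ is normal if and only if $A$ is saturated \cite[Chapter~I, \S1]{KKMS}. Every set of weights of the module arises from some $v$.

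A circuit $C$ satisfies a unique linear relation up to a scalar, and all the coefficients of this relation are nonzero. We scale them to be integers with greatest common divisor $1$ and separate the signs:
\begin{equation}\label{rel}
\sum_{a\in P}c_a a=\sum_{a\in N}c_a a,\qquad C=P\sqcup N,\quad c_a>0.
\end{equation}
We call this \emph{the relation} of $C$. One of its sides may be empty.

\begin{definition}
A circuit is \emph{bad} if each side of its relation has a coefficient greater than~$1$. Otherwise it is \emph{good}.
\end{definition}

\begin{theorem}[Sturmfels' criterion]\label{crit}
A bad circuit is not saturated. A finite set all of whose circuits are good is saturated.
\end{theorem}

\begin{proof}
Let $C$ be bad. Choose $p\in P$ and $q\in N$ with $c_p,c_q\geqslant2$, and let $w$ be the common value of the two sides of~\eqref{rel}. Since $w=\frac12\sum_{a\in C}c_aa$, the vector $w-p-q$ lies in $\ZZ(C)\cap\QQ_+(C)$. If it lay in $\ZZ_+(C)$, then $w$ would be an integer combination of $C$ with positive coefficients at both $p$ and $q$. But every integer combination of $C$ equal to $w$ has the form
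$$
(1-s)\sum_{a\in P}c_aa+s\sum_{a\in N}c_aa,\qquad s\in\ZZ,
$$
and $1-s$ and $s$ cannot both be positive.

Now suppose that all circuits in $A$ are good, and let $x\in\ZZ(A)\cap\QQ_+(A)$. By Carath\'eodory's theorem, the span of $A$ has a basis $B\subseteq A$ such that $x=\sum_{b\in B}x_bb$ with all $x_b\geqslant0$. Among these bases choose one with $\ZZ(B)$ maximal under inclusion.

We claim that $-a\in\QQ_+(B)$ for every $a\in A\setminus\ZZ(B)$. The unique circuit in $B\cup\{a\}$ contains $a$ with a coefficient $m\geqslant2$, because $a\notin\ZZ(B)$. This circuit is good, so its relation reads
$$
ma+\sum_{b\in P}c_bb=\sum_{b\in N}b
$$
with disjoint $P,N\subseteq B$. Suppose that $N\neq\emptyset$, and take $b_0\in N$ with the least $x_{b_0}$. Then
$$
x=\sum_{b\in B}x_bb+x_{b_0}\Bigl(ma+\sum_{b\in P}c_bb-\sum_{b\in N}b\Bigr)
$$
is a nonnegative combination of the basis $B'=(B\setminus\{b_0\})\cup\{a\}$. The lattice $\ZZ(B')$ contains both $b_0$ and $a$, so it is strictly larger than $\ZZ(B)$. This contradiction shows that $N=\emptyset$, which proves the claim.

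Write $x=y+\sum z_aa$, where $y\in\ZZ(B)$, $z_a\in\ZZ$, and $a$ runs over $A\setminus\ZZ(B)$. Each $a$ has a positive multiple in $\ZZ(B)$, so we may assume that all $z_a\geqslant0$. By the claim, $y=x+\sum z_a(-a)$ lies in $\QQ_+(B)$. As $B$ is a basis, $y\in\ZZ_+(B)$, and therefore $x\in\ZZ_+(A)$.
\end{proof}

\begin{corollary}\label{cor}
All $T$-orbits in a finite-dimensional rational $T$-module have normal closures if and only if all circuits of its weights are good. If $C$ is a bad circuit and $v_a$ is a nonzero vector of weight $a$ for each $a\in C$, then the orbit of $\sum_{a\in C}v_a$ has non-normal closure.
\end{corollary}

Dualizing a module negates its weights, which does not affect this condition.

We regard the characters of $T$ as vectors $\mu=(\mu_1,\dots,\mu_n)\in\QQ^n$ with zero sum and integer differences $\mu_i-\mu_j$. The weights $e_1,\dots,e_n$ of $\kk^n$ are the orthogonal projections of the standard basis to the hyperplane of zero sum. Thus
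$$
t_1e_1+\dots+t_ne_n=0\quad\Longleftrightarrow\quad t_1=\dots=t_n. \eqno(*)
$$
Let $M(\lambda)$ be the set of weights of the simple module with highest weight $\lambda$, where $\lambda_1\geqslant\dots\geqslant\lambda_n$. The fundamental weight $\pi_k=e_1+\dots+e_k$ corresponds to $\Lambda^k\kk^n$, and $M(\pi_k)$ consists of the sums of $k$ distinct vectors $e_i$. The highest weight of the adjoint module is $\theta=e_1-e_n$. For general $\lambda$ we need only the fact that root strings are unbroken \cite[\S21.3]{Hum}:
$$
\mu\in M(\lambda),\quad r\in\ZZ,\quad 0\leqslant r\leqslant\mu_i-\mu_j\quad\Longrightarrow\quad \mu-r(e_i-e_j)\in M(\lambda). \eqno(**)
$$

\section{Positive results}

We check that all circuits of weights of the listed modules are good. The circuit $\{0\}$ is good and will be ignored.

\subsection{The tautological and adjoint representations}
The only circuit for $\kk^n$ has the relation $e_1+\dots+e_n=0$.

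For the adjoint module, view each root $e_i-e_j$ as an edge between $i$ and $j$. The edges of a forest are linearly independent, while the edges of a cycle (possibly of length two) sum to zero with suitable signs. So every circuit is a cycle, and all its coefficients equal~$1$.

\subsection{The symmetric powers}
The weights of $S^3\kk^2$ are $\pm e_1,\pm3e_1$, and those of $S^4\kk^2$ are $0,\pm2e_1,\pm4e_1$. A circuit consists of two vectors, one an integer multiple of the other, so it is good.

The weights of $S^2\kk^3$ are $2e_i$ and $-e_i$ for $i=1,2,3$. A circuit of two vectors has the relation $(2e_i)+2(-e_i)=0$. Any other circuit has one vector on each of the three lines $\QQ e_i$. Either these three vectors sum to zero, or the relation is $\sum_{i\in I}(2e_i)=\sum_{j\notin I}2(-e_j)$ for a nonempty proper subset $I\subset\{1,2,3\}$, with all coefficients on the left equal to~$1$. These circuits are all good.

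\subsection{The representations $\Lambda^2\kk^n$, $n=4,5,6$}
View the weight $e_i+e_j$ as the edge $ij$. A circuit is then a graph $\Gamma$ on the vertices $1,\dots,n$, and it has at most $n$ edges because the weights span a space of dimension $n-1$. Write its relation as $\sum c_{ij}(e_i+e_j)=0$, now with \emph{signed} coprime integer coefficients. By $(*)$, the sum of the coefficients of the edges at a vertex is the same number $t$ for all $n$ vertices. We choose the overall sign so that $t\geqslant0$.

\begin{proposition}\label{graph}
If $t=0$, then all the coefficients are $\pm1$. If $t>0$, then all the negative coefficients are $-1$. In particular, the circuit is good.
\end{proposition}

\begin{proof}
If $\Gamma$ contains a closed walk of even length without repeated edges, then the alternating sum of its edges vanishes. This must be the relation of the circuit, so $t=0$ and the coefficients are $\pm1$.

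Assume that there is no such walk. Then all cycles in $\Gamma$ are odd, and they are pairwise disjoint. Indeed, two odd cycles with exactly one common vertex form such a walk. The union of two cycles with more common vertices contains three internally disjoint paths with the same ends, and two of these paths form an even cycle. If $\Gamma$ has two cycles, it therefore consists of two disjoint triangles, $n=6$, and all the coefficients are $1$, with $t=2$.

It remains to consider $\Gamma$ with at most one cycle, this cycle being odd. Take an edge $uv$. After it is deleted, at least one of its ends lies in a component which is a tree. Let $H$ be this tree (the smaller one if there are two), say $u\in H$, and let $X\ni u$ and $Y$ be its two colour classes. Add the vertex sums of $\Gamma$ over $X$ and subtract those over $Y$. The edges of $H$ cancel, and we obtain
\begin{equation}\label{count}
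t\,(|X|-|Y|)=
\begin{cases}
c_{uv},&\text{if $uv$ is a bridge},\\
2c_{uv},&\text{if $uv$ lies on the cycle},
\end{cases}
\end{equation}
since in the second case $v\in X$ too. As $c_{uv}\neq0$, we have $t>0$.

In the first case, the component containing $v$ either is at least as large as $H$ or contains the cycle. Hence $|H|\leqslant2$ for $n\leqslant5$ and $|H|\leqslant3$ for $n=6$, which gives $c_{uv}\geqslant0$ and $c_{uv}\geqslant-t$, respectively. In the second case $|X|\geqslant2$, so $2c_{uv}\geqslant(4-n)t$.

Put $\delta=t/2$ for $n\leqslant5$ and $\delta=t$ for $n=6$. We have shown that every coefficient is at least $-\delta$. Every coefficient also lies in $\delta\ZZ$. By~\eqref{count}, this needs checking only when $n=6$ and $uv$ lies on the cycle. The count that gave~\eqref{count} shows that each tree component of $\Gamma$ has colour classes of equal size. So the component containing the cycle has an even number of vertices, and $|X|-|Y|$ is even, as required. Finally, the coefficients are coprime, so $1\in\delta\ZZ$ and $\delta\leqslant1$. Thus every coefficient is at least $-1$.
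\end{proof}

\subsection{The representation $\Lambda^3\kk^6$}
We show that all signed coefficients of a circuit are $\pm1$. This is clear for a pair of opposite weights. In any other circuit we may replace some weights by their negatives, which only changes signs of coefficients. Complementary triples of indices give opposite weights, so we may assume that all weights in the circuit have the form $e_i+e_j+e_6$ with $i<j\leqslant5$.

By $(*)$, an equality $\sum c_{ij}(e_i+e_j+e_6)=0$ says that the vertex sums at $1,\dots,5$ are all equal to $s=\sum c_{ij}$. These five sums add up to $2s$, so the equality holds if and only if they all vanish. This is also the condition for $\sum c_{ij}(e_i+e_j)=0$, since the vertex $6$ is isolated. Hence the vectors $e_i+e_j$ form a circuit for $\Lambda^2\kk^6$ with the same coefficients and with $t=0$. Proposition~\ref{graph} applies.

\section{Negative results}

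Let $\lambda\neq0$ be the highest weight of a module that is not listed in the Main Theorem, even up to duality. We find a bad circuit in $M(\lambda)$.

\subsection{The fundamental weights}
If $\lambda=\pi_k$, then $n\geqslant7$ and $2\leqslant k\leqslant n-2$. By duality, there are two cases.

\smallskip
\emph{Case 1: $k=2$.} The $n-1$ weights $e_1+e_j$, $2\leqslant j\leqslant n$, form a basis, because their sum is $(n-2)e_1$ and so their span contains every $e_i$. Adding $e_2+e_3$, we get a circuit, since by $(*)$
\begin{equation}\label{star}
(n-2)(e_2+e_3)+\sum_{j=4}^n2(e_1+e_j)=(n-4)(e_1+e_2)+(n-4)(e_1+e_3).
\end{equation}
The greatest common divisor of the coefficients is $1$ for odd $n$ and $2$ for even $n$. After dividing by it, both $n-2$ and $n-4$ remain greater than $1$, as $n\geqslant7$. The circuit is bad.

\smallskip
\emph{Case 2: $3\leqslant k\leqslant n-3$.} Let $u$ be the sum of any $k-3$ of the vectors $e_7,\dots,e_n$, and put $[ijl]=e_i+e_j+e_l+u\in M(\pi_k)$ for $i<j<l\leqslant6$. Then
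\begin{equation}\label{six}
[134]+[156]+2\,[236]=[235]+[246]+2\,[136].
\end{equation}
To see that these six weights form a bad circuit, we check that they satisfy no other relation. Let $\sum c_{ijl}[ijl]=0$. By $(*)$, after expansion all the $e_i$ have the same coefficient $t$. Each of the six triples contains exactly one of the indices $1$ and $2$, so $\sum c_{ijl}=2t$. The coefficient of $e_7$ is therefore $0$ or $2t$, and either way $t=0$. Now $e_4$ and $e_5$ give $c_{246}=-c_{134}$ and $c_{235}=-c_{156}$. Comparing $e_3$ with $e_6$ gives $c_{134}=c_{156}$. Finally, $e_1$ and $e_2$ give $c_{136}=-2c_{134}$ and $c_{236}=2c_{134}$. So the relation is a multiple of~\eqref{six}.

\subsection{Non-fundamental weights}
If $n=2$, then $\lambda=m\pi_1$ with $m\geqslant5$. According to the parity of $m$, the set $M(\lambda)$ contains one of the bad circuits
$$
5\,(3e_1)=3\,(5e_1),\qquad 3\,(4e_1)=2\,(6e_1).
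$$
Let $n\geqslant3$. A nonzero non-fundamental dominant weight has $\lambda_1-\lambda_n\geqslant2$, and again there are two cases.

\smallskip
\emph{Case 1: $\lambda_1-\lambda_n\geqslant3$.} There is a weight $\mu\in M(\lambda)$, not proportional to $\theta$, with $\mu_1-\mu_n\geqslant3$. Indeed, take $\mu=\lambda$ unless $\lambda=m\theta$. In that case $m=\lambda_1-\lambda_2$ is an integer, $m\geqslant2$, and by $(**)$ we can take $\mu=\lambda-(e_2-e_n)$.

By $(**)$, the vectors $\mu$, $\mu-\theta$ and $\mu-3\theta$ lie in $M(\lambda)$. They span a plane, so they form a bad circuit with the relation
\begin{equation}\label{string}
2\mu+(\mu-3\theta)=3(\mu-\theta).
\end{equation}

\smallskip
\emph{Case 2: $\lambda_1-\lambda_n=2$.} For $n=3$ the weights of this kind are $2\pi_1$, $2\pi_2$ and $\theta$, which are all listed. So $n\geqslant4$. Since $\lambda\neq\theta$, we have $\lambda_l\neq0$ for some $l$ with $1<l<n$. Choose $j\neq l$ with $1<j<n$. Put $\beta=e_1-e_j$ if $\lambda_1>\lambda_j$; otherwise $\lambda_j>\lambda_n$, and we put $\beta=e_j-e_n$.

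By $(**)$, the vector $\nu=\lambda-\beta$ lies in $M(\lambda)$. As $\nu_1-\nu_n=1$ and $\lambda_1-\lambda_n=2$, so do $\nu-\theta$ and $\lambda-2\theta$. The vectors $\lambda,\beta,\theta$ are linearly independent, because $\beta$ and $\theta$ are independent and have zero $l$th coordinate, while $\lambda_l\neq0$. Hence the four weights $\lambda$, $\lambda-2\theta$, $\nu$, $\nu-\theta$ span a space of dimension three. They form a bad circuit with the relation
\begin{equation}\label{trap}
\lambda+2(\nu-\theta)=(\lambda-2\theta)+2\nu.
\end{equation}

\smallskip
Thus every unlisted nontrivial simple module has a bad circuit of weights, while by Section~2 the listed modules have none. The Main Theorem follows from Corollary~\ref{cor}. \qed

\end{document}
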